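\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\psdp}{\pi^{\mathsf{SDP}}}
\newcommand{\psort}{\pi^{\mathsf{sort}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{The exact recovery threshold of the Ising blockmodel\\ and its critical window}
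\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of observations needed to recover the two blocks of the Ising blockmodel has been known up to constant factors. We determine the optimal probability of exact recovery up to a vanishing error, for all sample sizes and all fixed interaction parameters, the critical line included. We do the same for the semidefinite relaxation of Berthet, Rigollet and Srivastava, and find that it succeeds with probability tending to one whenever any estimator does. Inside the critical window it is suboptimal, but one additional sorting step makes it optimal there too. The universal constant suggested by these authors equals $8$ outside the polarized phase. In that phase it depends on the parameters and takes every value in $(4,8)$.
\end{abstract}

\section{Introduction}

In many datasets, groups can be seen only through correlations: no network is recorded, and one observes instead repeated joint decisions of the same individuals. \citet{BRS} proposed the \emph{Ising blockmodel} as a simple instance of this situation, in analogy with the stochastic blockmodel. For the latter, the threshold for exact recovery is known with its constant \citep{ABH}, and even as a necessary and sufficient condition \citep{MNS}. Semidefinite programming attains the constant \citep{HWX,Ban}. For the Ising blockmodel, only the order of magnitude of the threshold has been available.

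Let $p=2m$, let $S\subset[p]$ have size $m$, and put $v=v_S=\one_S-\one_{\bar S}$. Fix real numbers $\alpha<\beta$. The model with interaction $\beta$ within blocks and $\alpha$ across blocks is the distribution on $\{-1,1\}^p$ given by
\begin{equation}\label{eq:model}
\p_S(\sigma)\propto\exp\Big[\frac a{2p}(\one^\top\sigma)^2+\frac b{2p}(v^\top\sigma)^2\Big],
\qquad a=\frac{\beta+\alpha}2,\quad b=\frac{\beta-\alpha}2 .
\end{equation}
The goal is to recover the unordered partition $\{S,\bar S\}$ from independent observations $\sigma^{(1)},\dots,\sigma^{(n)}$.

Write $\Delta$ and $\Omega$ for the covariance of two distinct spins in the same block and in different blocks. For $\beta+|\alpha|\ne2$, \citet{BRS} proved that a semidefinite program (SDP) succeeds once $n\ge C_{\alpha,\beta}\log p/(\Delta-\Omega)$, and that this order is optimal. It is $p\log p$ or $\log p$, depending on the phase. They left the exact constant open, and suggested that the threshold is
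\begin{equation}\label{eq:conj}
(1+o(1))\,\frac{C^\star\log p}{(\beta-\alpha)(\Delta-\Omega)}
\end{equation}
for a universal $C^\star$. On the critical line $\beta+|\alpha|=2$, \citet{LS} showed that $O(p\log p)$ observations suffice if $\alpha>0$, and $O(\sqrt p\log p)$ if $\alpha<0$. \citet{BMPT} gave sufficient sample sizes for any number of blocks. Sharper results exist for related models. \citet{Ye} found thresholds for an Ising model on a random graph with communities. \citet{Esp} bounded the minimax recovery probability in the Gaussian weighted blockmodel in terms of Gaussian extremes.

In this work we find the threshold of \eqref{eq:model} and the shape of the transition. Let $x$ be the largest solution of $x=\tanh((a\vee b)x)$, let $s=1-x^2$, and let $\kappa=\sqrt{12}\,\Gamma(3/4)/\Gamma(1/4)$. We divide the parameters into four regions and define a rate $\cI$ in each:
\begin{equation}\label{eq:I}
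\renewcommand{\arraystretch}{2}
\begin{array}{lll}
\text{(R1)}&\beta-\alpha<2\ \text{ or }\ \alpha>0,&\cI=\dfrac{b^2s^2}{2(1-bs)\,p}\,;\\
\text{(R2)}&\beta-\alpha=2,\ \alpha\le0,&\cI=\dfrac{\kappa}{2\sqrt p}\ \text{ if }\alpha<0,\quad \cI=\dfrac{\kappa}{2\sqrt{2p}}\ \text{ if }\alpha=0\,;\\
\text{(R3)}&\beta-\alpha>2,\ \alpha<0,&\cI=\frac12\log(1/s)\,;\\
\text{(R4)}&\beta>2,\ \alpha=0,&\cI=\frac14\log(1/s)\,.
\end{array}
\end{equation}
We call (R3) and (R4) the \emph{polarized phase}. Set
\[
J=n\cI,\qquad n^\star=\frac{\log p}{\cI},\qquad \Lambda=\frac{p\,e^{-J}}{\sqrt{4\pi\log p}} .
\]
The threshold is $n^\star$ in every region. More precisely, in (R1)--(R3) recovery with probability tending to one is possible if and only if $\Lambda\to0$, and then the SDP achieves it. Our main result, Theorem~\ref{thm:main}, gives the success probabilities themselves. In (R1) and (R2) they are, up to $o(1)$,
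\[
\Lambda K_1(\Lambda)\quad\text{for the best estimator},\qquad \exp(-e^{1-bs}\Lambda)\quad\text{for the SDP},
\]
where $K_1$ is the modified Bessel function of the second kind. A lattice version holds in (R3), and in (R4) the transition has a Gaussian shape. The proof attaches a score to each site and shows that success is decided by the smallest score in each block.

Section~\ref{sec:prob} studies the magnetizations, the sample covariance and the smallest scores. Section~\ref{sec:stat} applies this to the estimators. The classical results that we use are stated in Appendix~\ref{app}.

Throughout, $\alpha$ and $\beta$ are fixed, $p\to\infty$, and $n$ depends on $p$. The positive constants $c,C$ depend only on $\alpha$ and $\beta$. We write ``whp'' for ``with probability tending to one'', and $p^{o(1)}$ for a deterministic sequence of that order. The Euclidean and operator norms are $|\cdot|$ and $\|\cdot\|$, the trace inner product is $\langle\cdot,\cdot\rangle$, and $\Phi$ is the standard normal distribution function.

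\section{Probabilistic analysis of the model}\label{sec:prob}

\subsection{Free energy and ground states}

Let $M=\one^\top\sigma/p$ and $U=v^\top\sigma/p$, so that the two blocks have magnetizations $M\pm U$. Define
\[
\phi(t)=\tfrac{1+t}2\log(1+t)+\tfrac{1-t}2\log(1-t)=\sum_{k\ge1}\frac{t^{2k}}{2k(2k-1)}
\]
and, for $|y_1|+|y_2|\le1$, the \emph{free energy}
\[
F(y)=\tfrac12\big[\phi(y_1+y_2)+\phi(y_1-y_2)\big]-\tfrac12(ay_1^2+by_2^2).
\]
On the lattice of possible values, Stirling's formula gives
\begin{equation}\label{eq:stirling}
\p\big((M,U)=y\big)\propto\rho_p(y)e^{-pF(y)},\qquad
\rho_p(y)=\frac{2+O(1/p)}{\pi m}\prod_\pm\big(1-(y_1\pm y_2)^2\big)^{-1/2}.
\end{equation}
The expansion of $\rho_p$ is uniform on compact subsets of the interior, and $\rho_p\le1$ everywhere. The minimizers of $F$ are the \emph{ground states}. They were found by \citet{BRS}, and we repeat the short argument in our coordinates.

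\begin{lemma}\label{lem:ground}
The ground states are $(0,0)$ if $a\vee b\le1$, $(\pm x,0)$ if $a>b\vee1$, $(0,\pm x)$ in (R3), and the four points $(\pm x,0),(0,\pm x)$ in (R4). Moreover $as\le1$ and $bs\le1$, strictly if $x>0$.
\end{lemma}
\begin{proof}
Let $k=a\vee b$. The function $f(t)=\phi(t)-kt^2/2$ is minimized exactly at $\pm x$, and
\[
2F(y)=f(y_1+y_2)+f(y_1-y_2)+(k-a)y_1^2+(k-b)y_2^2 .
\]
The listed points are those at which all four terms are minimal. If $x=0$, then $s=1$ and $k\le1$. If $x>0$, then $ks$ is the slope of the strictly concave function $\tanh(kt)$, $t>0$, at its fixed point, so $ks<1$.
\end{proof}

In particular $bs<1$ in (R1) and $bs=1$ in (R2). Every ground state satisfies $(y_1\pm y_2)^2=x^2$.

\subsection{Concentration}

Gaussian and quartic limits for the magnetizations are known \citep{EN,BRS,LS}. We need a version with a rate.

\begin{proposition}\label{prop:conc}
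With probability $1-O(e^{-c\log^2p})$, the point $(M,U)$ is within $p^{-1/5}$ of a ground state in each coordinate. Moreover:
\begin{enumerate}
\item In (R1) and (R2), $\E U^2=\dfrac{2\cI}{b^2s}\big(1+O(p^{-1/5})\big)$.
\item In (R3), $\sqrt p\,(|U|-x,\,MU)$ converges in law to a Gaussian vector with invertible covariance.
\item In (R4), the nearest ground state is one of $(0,\pm x)$ with probability $1/2+O(p^{-1/5})$.
\end{enumerate}
\end{proposition}
\begin{proof}
At each ground state $y^*$ the Hessian of $F$ is $\diag(1/s-a,\,1/s-b)$. Put $\omega_1=1/4$ if $as=1$ and $\omega_1=1/2$ otherwise. Define $\omega_2$ from $bs$ in the same way. The Hessian can be singular only at the origin, where we may use $\phi(t)\ge t^2/2+t^4/12$. Together with compactness, this gives
\[
F(y)-F(y^*)\ge c\big(|y_1-y_1^*|^{1/\omega_1}+|y_2-y_2^*|^{1/\omega_2}\big)
\]
for all $y$, where $y^*$ is the nearest ground state. Write $y=y^*+(p^{-\omega_1}\xi,p^{-\omega_2}\eta)$. There are at most $p^2$ lattice points, and one within $O(1/p)$ of $y^*$ has weight at least $ce^{-pF(y^*)}/p$ in \eqref{eq:stirling}. Hence the complement of the boxes $|\xi|,|\eta|\le\log p$ has probability $O(p^3e^{-c\log^2p})$. This proves the first assertion.

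In each box, Taylor expansion gives $p(F(y)-F(y^*))=H(\xi,\eta)+O(p^{-1/2}\log^6p)$. If $a=b=1$, then
\[
H=\frac{(\xi+\eta)^4+(\xi-\eta)^4}{24}.
\]
Otherwise $H=H_a(\xi)+H_b(\eta)$, where $H_k(t)=(1/s-k)t^2/2$ if $ks<1$ and $H_k(t)=t^4/12$ if $ks=1$. Also $\rho_p=\frac2{\pi ms}(1+O(p^{-1/5}))$ in each box, and the rescaled lattice has mesh $O(p^{-1/2})$. Comparing Riemann sums with integrals, we see that all boxes have the same probability up to $O(p^{-1/5})$, and that conditionally on any box
\[
\E\,\psi(\xi,\eta)=\frac{\int\psi e^{-H}}{\int e^{-H}}+O(p^{-1/5})
\]
for each fixed polynomial or bounded Lipschitz function $\psi$. This proves 2 and 3.

For 1, take $\psi=\eta^2$. Its mean under the density proportional to $e^{-H}$ is $s/(1-bs)$ in (R1), and $\kappa$ if $b=1>a$. If $a=b=1$, the variables $\xi\pm\eta$ are independent with variance $\sqrt2\kappa$, so the mean is $\kappa/\sqrt2$.
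\end{proof}

\subsection{Covariance}

Let $(M_t,U_t)$ be the magnetizations of $\sigma^{(t)}$, and let $\cF$ be the $\sigma$-field that they generate. Define
\[
w_{it}=v_i(\sigma_i^{(t)}-M_t)-U_t,\qquad W=(w_{it})\in\R^{p\times n},\qquad \Pi=I_p-\frac{\one\one^\top+vv^\top}p .
\]
Given $\cF$, the observations are independent, and in each of them the spins of the two blocks are arranged independently and uniformly at random. So the columns $w_t$ of $W$ are conditionally independent and centered. Their entries lie in intervals of length $2$, and
\[
\Pi w_t=w_t,\qquad |w_t|^2=p(1-M_t^2-U_t^2).
\]
The conditional covariance $\Sigma_t$ of $w_t$ is block diagonal, with blocks
\begin{equation}\label{eq:cov}
\frac m{m-1}\big(1-(M_t\pm U_t)^2\big)\Big(I_m-\frac{\one\one^\top}m\Big).
\end{equation}
For every $y\in\R^p$ we also have
\begin{equation}\label{eq:subg}
\E\big[e^{y^\top w_t}\mid\cF\big]\le e^{|y|^2}.
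\end{equation}
Indeed, if the entries of $y$ have one sign, negative association and Hoeffding's lemma give the bound $e^{|y|^2/2}$. In general, split $y$ into its positive and negative parts and apply the Cauchy--Schwarz inequality.

With $u=(U_1,\dots,U_n)^\top$, set
\[
Q=|u|^2,\qquad \nu=\frac{sn}p,\qquad \mu=Q-\nu,\qquad z=Wu,\qquad E=\frac{WW^\top}p-\nu\Pi .
\]
The \emph{score} of site $i$ is
\begin{equation}\label{eq:score}
d_i=\mu+z_i=\sum_{t=1}^nU_t\,v_i(\sigma_i^{(t)}-M_t)-\nu,
\end{equation}
and $D=\diag(d_1,\dots,d_p)$. Section~\ref{sec:stat} will show that the estimators are governed by $D-E$.

\begin{lemma}\label{lem:crude}
If $J\to\infty$, then whp
\[
cJ\le\mu\le Q\le CJ,\qquad \max_i|z_i|\le2\sqrt{Q\log p},\qquad \|E\|\le C\big(1+\sqrt{n/p}+np^{-6/5}\big).
\]
Consequently there is a constant $C_0\ge2$ such that $D-E\succ0$ whp if $J\ge C_0\log p$.
\end{lemma}
\begin{proof}
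By Proposition~\ref{prop:conc}, $\E Q$ is of order $J$, and $\nu/\E Q$ tends to $1-bs$ in (R1) and to $0$ elsewhere. Since $\Var Q\le\E Q$, the first bound follows from Chebyshev's inequality. Hoeffding's inequality gives
\begin{equation}\label{eq:hoeff}
\p(|z_i|>r\mid\cF)\le2e^{-r^2/(2Q)},
\end{equation}
and the second bound follows. By \eqref{eq:cov} and Proposition~\ref{prop:conc}, $\|\E\Sigma_t-s\Pi\|\le Cp^{-1/5}$. So the third bound follows from \eqref{eq:subg} and Lemma~\ref{lem:versh}. For the last claim, note that $n/p\le CJ$, whence $\|E\|=o(J)$.
\end{proof}

In the rest of this section we assume
\begin{equation}\label{eq:H}
(1-o(1))\log p\le J\le C_0\log p. \tag{H}
\end{equation}
Then $n\le Cp\log p$, and $n\le C\log p$ in the polarized phase. In that phase, let $\cT$ be the set of $t$ for which the ground state nearest to $(M_t,U_t)$ is one of $(0,\pm x)$, and let $n'=|\cT|$. Let $\cG\in\cF$ be the event that
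\begin{itemize}
\item every $(M_t,U_t)$ is within $p^{-1/5}$ of a ground state in each coordinate;
\item in (R1) and (R2), $|Q-\E Q|\le p^{-1/6}$;
\item in (R4), $|n'-n/2|\le n^{2/3}$.
\end{itemize}
By Proposition~\ref{prop:conc}, $\cG$ holds whp. For the second item we use $\Var Q\le n\E U^4\le Cp^{-2/5}\log p$. All conditional estimates below are uniform on $\cG$.

In (R1) and (R2), Proposition~\ref{prop:conc} and \eqref{eq:I} show that on $\cG$, with additive errors $O(p^{-1/6})$,
\begin{equation}\label{eq:values}
Q\approx\frac{2J}{b^2s},\qquad \nu\approx\frac{2J(1-bs)}{b^2s},\qquad \mu\approx\frac{2J}b,\qquad \Var(z_i\mid\cF)\approx\frac{2J}{b^2}.
\end{equation}
Define
\begin{equation}\label{eq:theta}
\theta=\frac{1-bs}b=\lim\frac{s\nu}\mu\quad\text{in (R1) and (R2)},\qquad \theta=0\quad\text{in (R3) and (R4)}.
\end{equation}

\begin{lemma}\label{lem:matrix}
Under \eqref{eq:H}, whp $\max_i|z_i|+\max_i|d_i|\le C\log p$ and $\|E\|\le C\sqrt{\log p}$. In the polarized phase, $\max_{i,j}|E_{ij}|\le C(\log p)/p$. In (R1) and (R2), whp,
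\[
\max_{i\ne j}|E_{ij}|\le\frac{C\log p}{\sqrt p},\qquad \max_i|E_{ii}|\le Cp^{-1/6},\qquad
\max_{i,j}\big|(E^2-s\nu I_p)_{ij}\big|\le Cp^{-1/6}.
\]
\end{lemma}
\begin{proof}
The first two claims follow from Lemma~\ref{lem:crude} and from $|w_{it}|\le2$. In (R1) and (R2), condition on $\cF$ and let $E_0=p^{-1}\sum_t(w_tw_t^\top-\Sigma_t)$. By \eqref{eq:cov}, the matrix $E-E_0$ has norm $O(p^{-1/5}\log p)$ and off-diagonal entries $O(p^{-6/5}\log p)$. By Hoeffding's inequality, whp all entries of $E_0$ are $O(\sqrt{n\log p}/p)$. This proves the bounds on the entries of $E$.

Since $\|E^2-E_0^2\|=O(p^{-1/6})$ whp, it remains to treat $E_0^2$. Let $\chi_t^i=w_{it}w_t-\Sigma_te_i$ and $Z_t^i=\sum_{t'\le t}\chi_{t'}^i$. Then
\[
p^2(E_0^2)_{ij}=\sum_t\langle\chi_t^i,\chi_t^j\rangle+\sum_t\big(\langle\chi_t^i,Z_{t-1}^j\rangle+\langle\chi_t^j,Z_{t-1}^i\rangle\big).
\]
We have $\langle\chi_t^i,\chi_t^j\rangle=w_{it}w_{jt}|w_t|^2+O(\sqrt p)$ and $|w_t|^2=p(s+O(p^{-1/5}))$. So the first sum, divided by $p^2$, is
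\[
s(E+\nu\Pi)_{ij}+O(p^{-1/6})=s\nu(I_p)_{ij}+O(p^{-1/6}).
\]
The second sum is a martingale. Each coordinate of $Z_t^j$ is a sum of at most $n$ bounded independent centered variables, so $|Z_t^j|$ has $L^{10}$ norm at most $C\sqrt{np}$. By \eqref{eq:subg}, the same bound holds for each martingale increment. By Lemma~\ref{lem:burk}, the second sum divided by $p^2$ has $L^{10}$ norm at most $Cnp^{-3/2}\le Cp^{-1/2}\log p$. It exceeds $p^{-1/6}$ in absolute value with probability $O(p^{-3})$, and a union bound over $i,j$ finishes the proof.
\end{proof}

\subsection{The smallest scores}

We begin with a single site. In (R1) and (R2), given $\cF$, the variable $z_i$ is a sum of independent centered terms bounded by $2p^{-1/5}$. Put $\ell=(\log p)^{3/4}$. Lemma~\ref{lem:feller} and \eqref{eq:values} give, uniformly for $|y|\le\ell$,
\begin{equation}\label{eq:tail}
\p(d_i\le y\mid\cF)=(1+o(1))\,\Phi\Big(-\frac{2J-by}{\sqrt{2J}}\Big).
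\end{equation}

In the polarized phase, put $\eps_{it}=v_i\sigma_i^{(t)}\sgn U_t$ for $t\in\cT$, and $N_i=\sum_{t\in\cT}\eps_{it}$. By \eqref{eq:score}, on $\cG$,
\begin{equation}\label{eq:dN}
\max_i|d_i-xN_i|=o(1).
\end{equation}
Given $\cF$, the signs $(\eps_{it})_{t\in\cT}$ are independent with means $x+O(p^{-1/5})$. As $n\le C\log p$, each sign pattern has, up to a factor $1+o(1)$, the probability it would have if all means were $x$. Let $h=bx$, so that $\tanh h=x$. A sum $\tilde N$ of $n'$ independent signs of mean $x$ satisfies
\begin{equation}\label{eq:binom}
\E e^{-h\tilde N}=s^{n'/2},\qquad
\p(\tilde N=k)=2^{-n'}\binom{n'}{(n'+k)/2}s^{n'/2}e^{hk}\quad(k\equiv n'\bmod2).
\end{equation}

\begin{lemma}\label{lem:few}
Under \eqref{eq:H}, the set $B=\{i:d_i\le\ell\}$ has size at most $p^{o(1)}$ whp. In (R1) and (R2), for fixed $\delta\in(0,1)$, the set $A_\delta=\{i:|z_i|>\delta\mu\}$ has size at most $p^{1-c\delta^2}$ whp.
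\end{lemma}
\begin{proof}
In (R1) and (R2), \eqref{eq:tail} gives $\p(i\in B\mid\cF)\le Ce^{-J+b\ell}$. In the polarized phase, \eqref{eq:dN} and \eqref{eq:binom} give $\p(i\in B\mid\cF)\le s^{n'/2}e^{C\ell}$, and $s^{n'/2}=e^{-(1+o(1))J}$ on $\cG$. Both bounds are at most $p^{-1+o(1)}$, and Markov's inequality applies. For $A_\delta$, use \eqref{eq:hoeff} and \eqref{eq:values} in the same way.
\end{proof}

Write $d_S=\min_{i\in S}d_i$, define $d_{\bar S}$ likewise, and let $d_{\min}=d_S\wedge d_{\bar S}$. Their laws are described by an increasing continuous function $T$. In (R1) and (R2), let
\[
T(y)=\tfrac12\Lambda e^{by}.
\]
In (R3), let
\begin{equation}\label{eq:T}
T(y)=\frac{\sqrt{2s\cI}}{2x}\,\Lambda e^{bxy}\qquad\text{for integers }y\equiv n+1\bmod2,
\end{equation}
and interpolate linearly between these points. Let $Y,Y'$ be independent, with $\p(Y>y)=\p(Y'>y)=e^{-T(y)}$.

\begin{proposition}\label{prop:ext}
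Assume \eqref{eq:H}.
\begin{enumerate}
\item In (R1)--(R3), suppose that $\Lambda\to\lambda\in[0,\infty)$. Let $y$ be a fixed real number in (R1) and (R2), and $y=\pm p^{-3/4}$ in (R3). Then
\[
\p(d_{\min}>y)=e^{-2T(y)}+o(1),\qquad \p(d_S+d_{\bar S}>y)=\p(Y+Y'>y)+o(1).
\]
\item In (R4), suppose that $(n-n^\star)/\sqrt{n^\star}\to\lambda\in(-\infty,\infty]$, and let $y=\pm p^{-3/4}$. Then both probabilities tend to $\Phi(\lambda)$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Regions (R1) and (R2).} By \eqref{eq:tail}, $\p(d_i\le y\mid\cF)\sim e^{-J+by}/\sqrt{4\pi J}$. If $\lambda=0$, a union bound shows that $d_{\min}\to\infty$ in probability, which suffices. If $\lambda>0$, then $J\sim\log p$ and $m\,\p(d_i\le y\mid\cF)\to\lambda e^{by}/2$.

Fix $k$ sites in one block; implied constants may now depend on $k$. In observation $t$, their spins are drawn without replacement from $m$ signs, of which at least $cm$ are of each kind. So their joint conditional law has density $\varrho_t=1+O(1/p)$ with respect to the product of its marginals. Under either law, the variables $\log\varrho_t$ are independent, are $O(1/p)$, and have means $O(p^{-2})$. Since $n\le Cp\log p$, Hoeffding's inequality shows that under either law $|\sum_t\log\varrho_t|\le p^{-1/4}$ outside an event of probability $O(e^{-p^{1/3}})$. Therefore
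\[
\p(d_{i_1},\dots,d_{i_k}\le y\mid\cF)=(1+o(1))\,\p(d_{i_1}\le y\mid\cF)^k+O(e^{-p^{1/3}}).
\]
Thus the conditional factorial moments of $\#\{i\in S:d_i\le y\}$ converge to those of a Poisson variable of mean $\lambda e^{by}/2$, and $\p(d_S>y\mid\cF)=e^{-T(y)}+o(1)$. The same holds for $d_{\bar S}$, which is conditionally independent of $d_S$. The limit law is continuous, so both claims follow.

\medskip\noindent\emph{Region (R3).} Here $n'=n$. The factor $2^{-n}\binom n{(n+k)/2}$ in \eqref{eq:binom} is at most $C/\sqrt n$, and it is equivalent to $\sqrt{2/(\pi n)}$ for fixed $k$. If $\lambda=0$, a union bound gives $\min_iN_i\ge1$ whp, and \eqref{eq:dN} concludes.

Let $\lambda>0$. We may assume that the parity of $n$ is fixed. For fixed $k$ of that parity, $m\,\p(\tilde N=k)\sim\sqrt{2\cI}\,\Lambda e^{hk}$. Summing a geometric series and using $\sinh h=x/\sqrt s$, we get $m\,\p(\tilde N\le k)\sim T(k+1)$. So if $\upsilon$ is independent of $\tilde N$ and uniform on $[-1,1]$, then
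\begin{equation}\label{eq:smooth}
m\,\p(\tilde N+\upsilon\le r)=T(r)+o(1)\qquad\text{for each }r\in\R.
\end{equation}

We first replace $\eps$ by an array of independent signs. Take independent uniform variables $\zeta_{it}$ on $[0,1]$, independent of $\cF$. In each block and each observation, assign the required number of values $\eps_{it}=1$ to the sites with the smallest $\zeta_{it}$. This produces the correct law. Let $\tilde\eps_{it}=1$ if $\zeta_{it}\le q:=(1+x)/2$ and $\tilde\eps_{it}=-1$ otherwise, with row sums $\tilde N_i$. By Hoeffding's inequality, whp the two arrays differ only where $|\zeta_{it}-q|\le\eta:=2p^{-1/5}$.

Let $\underline N_i$ be the row sum obtained with the threshold $q-\eta$, so that whp $\underline N_i\le N_i\wedge\tilde N_i$ for all $i$. For fixed $k$ we have $p\,\p(\underline N_i\le k)=O(1)$. Given $\underline N_i$, row $i$ has an entry with $|\zeta_{it}-q|\le\eta$ with probability $O(n\eta)=o(1)$. Hence whp every row with $N_i\wedge\tilde N_i\le k$ is the same in both arrays. The minimum of $\tilde N_i$ over each block is tight. By \eqref{eq:score} and \eqref{eq:dN}, it follows that whp $d_S$ and $d_{\bar S}$ are unchanged if the scores are replaced by
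\[
\tilde d_i=X_i-v_iR-\nu,\qquad X_i=\sum_t|U_t|\tilde\eps_{it},\qquad R=\sum_tM_tU_t .
\]
On $\cG$ we have $X_i=x\tilde N_i+o(1)$ and $R=o(1)$. Also $\nu=O((\log p)/p)$.

To resolve ties we use the following fact. Uniformly over nonzero $(c_t)\in\{0,\pm1,\pm2\}^n$ and $c_0\in\{0,1\}$,
\begin{equation}\label{eq:anti}
\p\Big(\Big|\sum_tc_t|U_t|-c_0R\Big|\le2p^{-3/4}\Big)\to0 .
\end{equation}
To see this, choose $t$ with $c_t\ne0$ and condition on the other observations. The event confines $\sqrt p\,(c_t(|U_t|-x)-c_0M_tU_t)$ to an interval of length $o(1)$. By Proposition~\ref{prop:conc}, this variable has a continuous limit law.

Given $\cF$, the $\tilde d_i$ are independent. So $\p(\min_i\tilde d_i>y\mid\cF)=(1-q_+)^m(1-q_-)^m$, where $q_\pm=\p(X_1\mp R\le y+\nu\mid\cF)$. Given $\cF$ and $\tilde N_1=0$, the law of $X_1$ is symmetric. Hence, on $\cG$,
\[
\big|q_++q_--2\p(\tilde N<0)-\p(\tilde N=0)\big|\le\p\big(\tilde N_1=0,\ |X_1-R|\le2p^{-3/4}\mid\cF\big).
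\]
By \eqref{eq:anti}, the right side has mean $o(1/p)$. By \eqref{eq:smooth}, $m(q_++q_-)-2T(0)\to0$ in probability. This proves the first claim.

For the second, condition on all the $\tilde N_i$. Let their minima over $S$ and $\bar S$ be $k$ and $k'$, attained $r$ and $r'$ times. These four variables are tight. If $k+k'\ne0$, then on $\cG$ its sign decides whether $\min_S\tilde d_i+\min_{\bar S}\tilde d_j>y$. Suppose that $k+k'=0$. The $r$ minimizing rows in $S$ and the negatives of the $r'$ minimizing rows in $\bar S$ are then independent and uniform among sign vectors of sum $k$. They are independent of $\cF$, and whp they are distinct. The corresponding $r+r'$ numbers $X_i$ and $-X_j$ are exchangeable, and by \eqref{eq:anti} whp any two are more than $2p^{-3/4}$ apart. Our event then says that the $X_i$ are the $r$ largest of them, which has probability $\binom{r+r'}r^{-1}+o(1)$.

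In each case we get, up to $o(1)$, the conditional probability that
\[
\min_{i\in S}(\tilde N_i+\upsilon_i)+\min_{j\in\bar S}(\tilde N_j+\upsilon_j)>0,
\]
where the $\upsilon_i$ are independent copies of $\upsilon$. By \eqref{eq:smooth}, this event has probability $\p(Y+Y'>0)+o(1)$.

\medskip\noindent\emph{Region (R4).} Here $s^{n^\star/4}=1/p$. If $n'\ge n^\star/2+(n^\star)^{1/4}$, then \eqref{eq:binom} gives
\[
\p\big(\min_iN_i\le0\mid\cF\big)\le Cps^{n'/2}\to0 .
\]
If $n'\le n^\star/2-(n^\star)^{1/4}$, then $m\,\p(N_i<0\mid\cF)\ge cps^{n'/2}/\sqrt{n'}\to\infty$. By negative association,
\[
\p\big(\min_{i\in S}N_i\ge0\mid\cF\big)\le\prod_{i\in S}\p(N_i\ge0\mid\cF)\to0,
\]
and likewise for $\bar S$. Finally, $n'$ is binomial with parameters $n$ and $1/2+O(p^{-1/5})$. By the central limit theorem, the two cases have limiting probabilities $\Phi(\lambda)$ and $1-\Phi(\lambda)$. Now use \eqref{eq:dN}.
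\end{proof}

\section{Clustering at the threshold}\label{sec:stat}

We now express the success of each estimator through $d_S$ and $d_{\bar S}$. In this section $\gamma$ is an arbitrary fixed positive number in (R1) and (R2), and $\gamma=p^{-3/4}$ in the polarized phase.

\subsection{Maximum likelihood estimation}

Let
\[
\pi^\star=\sup_{\hat S}\ \min_{|S|=m}\ \p_S^{\otimes n}\big(\hat S\in\{S,\bar S\}\big),
\]
where the estimator may be randomized and may use $\alpha$ and $\beta$. The maximum likelihood estimator, with ties broken uniformly, is Bayes for the uniform prior. By symmetry its success probability does not depend on $S$, so it equals $\pi^\star$. Clearly $\pi^\star$ is nondecreasing in $n$.

Let $P=I_p-\one\one^\top/p$, and let $\hat\Gamma=\frac1n\sum_tP\sigma^{(t)}\sigma^{(t)\top}P$ be the centered sample covariance. For the analysis we change signs so that the true partition is represented by $\one$. Put
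\[
G=\frac np\diag(v)\,\hat\Gamma\diag(v)=\frac1p(\one u^\top+W)(\one u^\top+W)^\top,\qquad L=\diag(G\one)-G .
\]
Up to scaling and signs, $L$ is the Laplacian used by \citet{BRS}. We have $L\one=0$ and $G\one=Q\one+z$, and expanding $G$ gives
\begin{equation}\label{eq:L}
L=D-E-\frac1p\big(\mu\one\one^\top+z\one^\top+\one z^\top\big)+\frac\nu p\,vv^\top .
\end{equation}
In particular,
\begin{equation}\label{eq:Llow}
y^\top Ly\ge y^\top(D-E)y\qquad\text{for }y\perp\one .
\end{equation}
Let $\tau$ be the largest absolute value of an entry of $E$ or of $L-D$. Under \eqref{eq:H}, Lemma~\ref{lem:matrix} and \eqref{eq:L} show that whp $\tau\le Cp^{-1/6}$, and that $\tau\le C(\log p)/p$ in the polarized phase. Thus in every region, whp,
\begin{equation}\label{eq:tau}
\tau\,p^{o(1)}=o(\gamma).
\end{equation}

\begin{lemma}\label{lem:mle}
Under \eqref{eq:H}, whp the following holds: if $d_S+d_{\bar S}\le-\gamma$, then $S$ does not maximize the likelihood.
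\end{lemma}
\begin{proof}
The normalizing constant in \eqref{eq:model} does not depend on $S$. So, up to an additive constant, the log-likelihood of a balanced set $S'$ is $\frac b2y^\top Gy=\frac b2(\one^\top G\one-y^\top Ly)$, where $y=\diag(v)v_{S'}$. Exchange the sites $i\in S$ and $j\in\bar S$ of smallest score. Then $y=\one-2(e_i+e_j)$, and $y^\top Ly\le4(d_i+d_j+4\tau)<0$.
\end{proof}

\subsection{Exact recovery by semidefinite programming}

The relaxation of \citet{BRS} is
\begin{equation}\label{eq:SDP}
\max\big\{\langle\hat\Gamma,V\rangle:\ V\succeq0,\ V_{ii}=1\text{ for all }i\big\}.
\end{equation}
We say that it \emph{succeeds} if $vv^\top$ is its unique solution, and we denote the probability of this event by $\psdp$. After the change of signs, the objective is a positive multiple of $\one^\top G\one-\langle L,V\rangle$, and the target is $\one\one^\top$.

We use the criterion of \citet{BRS}: the SDP succeeds if $L$ is positive definite on $\one^\perp$, and fails if $L\not\succeq0$. Indeed, in the first case $\langle L,V\rangle\le0$ forces $PVP=0$, that is, $V=\one\one^\top$. In the second case, take $y$ with $y^\top Ly<0$. The matrix $V_{ij}=\cos(r(y_i-y_j))$ is feasible, and $\langle L,V\rangle=r^2y^\top Ly+O(r^4)<0$ for small $r\neq0$.

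\citet{Ban} showed that the extreme eigenvalue of many random Laplacians is governed, to first order, by the diagonal. The critical window also depends on the second-order correction, which here is the constant $\theta$ of \eqref{eq:theta}.

\begin{proposition}\label{prop:sdp}
Under \eqref{eq:H}, whp the following holds: the SDP succeeds if $d_{\min}>\theta+\gamma$, and fails if $d_{\min}\le\theta-\gamma$.
\end{proposition}
\begin{proof}
Fix $\delta\in(0,1)$ with $\delta\theta/(1-\delta)<\gamma/2$. We work on $\cG$ and on the events of Lemmas~\ref{lem:matrix} and~\ref{lem:few}.

\emph{Success.} Let $y\perp\one$, and write $y=y_B+y_{B^c}$ according to its coordinates in and outside $B$. For $j\notin B$, the number $g_j=d_j-\|E\|-1$ is at least $1$, because $\ell\gg\sqrt{\log p}$. By \eqref{eq:Llow} and completion of squares,
\begin{align*}
y^\top Ly&\ge(d_{\min}-\tau|B|)\,|y_B|^2+\sum_{j\notin B}\big[(g_j+1)y_j^2-2y_j(Ey_B)_j\big]\\
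&\ge(d_{\min}-\tau|B|)\,|y_B|^2+|y_{B^c}|^2-\sum_{j\notin B}\frac{(Ey_B)_j^2}{g_j}.
\end{align*}
In the polarized phase, the last sum is at most $p\tau^2|B||y_B|^2=o(\gamma)|y_B|^2$.

In (R1) and (R2), the indices $j\in A_\delta\setminus B$ contribute at most
\[
C|A_\delta||B|\,\frac{\log^2p}p\,|y_B|^2=o(1)|y_B|^2 .
\]
The other indices have $g_j\ge(1-\delta-o(1))\mu$. Moreover $|Ey_B|^2\le(s\nu+C|B|p^{-1/6})|y_B|^2$ by Lemma~\ref{lem:matrix}. So the last sum is at most $(\theta/(1-\delta)+o(1))|y_B|^2$. In all regions, $d_{\min}>\theta+\gamma$ therefore makes $L$ positive definite on $\one^\perp$.

\emph{Failure.} Let $d_i=d_{\min}\le\theta-\gamma$. In the polarized phase, $L_{ii}\le d_i+\tau<0$. In (R1) and (R2), take $y=e_i+Ee_i/\mu$. Since $E\one=Ev=0$, we have $\one^\top y=1$ and $v^\top y=\pm1$. Also $|z^\top y|\le C\sqrt p\log p$. So \eqref{eq:L} gives $y^\top Ly=y^\top(D-E)y+o(1)$. Now
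\[
y^\top Dy=d_i+\frac{2d_iE_{ii}}\mu+\frac1{\mu^2}\sum_jd_jE_{ij}^2\le d_i+(1+\delta)\theta+o(1),
\]
because $d_j\le(1+\delta)\mu$ outside $A_\delta$, while $\sum_{j\in A_\delta}E_{ij}^2=o(1)$ and $\max_j|d_j|\le C\mu$. Next,
\[
y^\top Ey=E_{ii}+\frac{2(E^2)_{ii}}\mu+\frac{(E^3)_{ii}}{\mu^2}=2\theta+o(1),
\]
because $\|E\|^3=o(\mu^2)$. Hence $y^\top Ly\le d_i-(1-\delta)\theta+o(1)<0$.
\end{proof}

Even when the SDP fails, its solution remains close to $vv^\top$. We exploit this with a local refinement, an idea used for the stochastic blockmodel by \citet{ABH} and \citet{MNS}. Let $\hat v\in\{-1,1\}^p$ be the vector of signs of a leading eigenvector of a solution of \eqref{eq:SDP}. The \emph{sorted estimator} is the set of the $m$ sites with the largest values of
\[
\hat d_i=\sum_{j\ne i}\hat\Gamma_{ij}\hat v_j .
\]
All ties are broken arbitrarily. The estimator does not use $\alpha$ or $\beta$. Let $\psort$ be its worst-case success probability.

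If the SDP succeeds, then comparison with $(\one-2e_i)(\one-2e_i)^\top$ shows that $L_{ii}>0$ for every $i$. Taking $\hat v=v$, we get $\frac npv_i\hat d_i=L_{ii}>0$, so the sorted estimator is correct. Therefore
\begin{equation}\label{eq:order}
\psdp\le\psort\le\pi^\star .
\end{equation}

\begin{proposition}\label{prop:sort}
Under \eqref{eq:H}, whp the following holds: if $d_S+d_{\bar S}>\gamma$, then the sorted estimator returns $S$ or $\bar S$.
\end{proposition}
\begin{proof}
We first localize the solution, in the spirit of \citet{FC}. After the change of signs, a solution $V$ satisfies $\langle L,V\rangle\le0$. Let $V'=PVP$. This is the Gram matrix of unit vectors from which their mean has been subtracted, so $0\le V'_{ii}\le4$. By \eqref{eq:Llow},
\[
0\ge\langle L,V'\rangle\ge\sum_i(d_i-\|E\|)V'_{ii}\ge\sum_{i\notin B}V'_{ii}-C|B|\log p .
\]
Hence $r:=\Tr V'=p-\one^\top V\one/p$ is at most $p^{o(1)}$.

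The top eigenvalue of $V$ is at least $p-r$, so all the others are at most $r$. Let $q$ be the leading unit eigenvector, with sign chosen so that $\omega=q^\top\one/\sqrt p\ge0$. Then $p-r\le p\omega^2+r$, and
\[
|\sqrt p\,q-\one|^2=2p(1-\omega)\le2p(1-\omega^2)\le4r .
\]
So, up to a global sign, $\hat v$ differs from $v$ in at most $4r$ coordinates. Since the rows of $L$ sum to zero,
\[
\frac np\,v_i\hat d_i=-\sum_{j\ne i}L_{ij}v_j\hat v_j=L_{ii}+O(\tau r)=d_i+o(\gamma)
\]
uniformly in $i$, by \eqref{eq:tau}. If $d_S+d_{\bar S}>\gamma$, it follows that $\hat d_i>\hat d_j$ for all $i\in S$ and $j\in\bar S$.
\end{proof}

\subsection{The information theoretic threshold}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Fix any real $\alpha<\beta$. As $p\to\infty$, uniformly in $n\ge1$, we have $\psort=\pi^\star+o(1)$, and the following holds.
\begin{enumerate}
\item In (R1) and (R2),
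\[
\pi^\star=\Lambda K_1(\Lambda)+o(1),\qquad \psdp=\exp\big(-e^{1-bs}\Lambda\big)+o(1).
\]
\item In (R3), with the piecewise linear function $T$ of \eqref{eq:T},
\[
\pi^\star=\int_\R e^{-T(y)-T(-y)}\,T'(y)\,dy+o(1),\qquad \psdp=e^{-2T(0)}+o(1).
\]
\item In (R4), both $\pi^\star$ and $\psdp$ equal $\Phi\big((n-n^\star)/\sqrt{n^\star}\big)+o(1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
In (R1)--(R3), the stated values are $\p(Y+Y'>0)$ and $e^{-2T(\theta)}$. Indeed, $\p(Y+Y'>0)$ equals the integral in 2. For $T(y)=\Lambda e^{by}/2$, the substitution $r=T(y)$ turns it into
\[
\int_0^\infty e^{-r-\Lambda^2/(4r)}\,dr=\Lambda K_1(\Lambda).
\]
It suffices to prove the theorem along a subsequence of an arbitrary sequence of pairs $(p,n)$ with $p\to\infty$. We may therefore assume that $\Lambda$ has a limit in $[0,\infty]$ or, in (R4), that $(n-n^\star)/\sqrt{n^\star}$ has a limit in $[-\infty,\infty]$. Passing to a further subsequence, we are in one of three cases.

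\emph{Case 1: $J\ge C_0\log p$.} By Lemma~\ref{lem:crude} and \eqref{eq:Llow}, $\psdp\to1$. By \eqref{eq:order} all three probabilities tend to one, as do the stated values.

\emph{Case 2: $J\le C_0\log p$, and $\lim\Lambda<\infty$ or, in (R4), the limit is not $-\infty$.} Then \eqref{eq:H} holds. Lemma~\ref{lem:mle} and Propositions~\ref{prop:sdp} and~\ref{prop:sort} give
\begin{gather*}
\p(d_S+d_{\bar S}>\gamma)-o(1)\le\psort\le\pi^\star\le\p(d_S+d_{\bar S}>-\gamma)+o(1),\\
\p(d_{\min}>\theta+\gamma)-o(1)\le\psdp\le\p(d_{\min}>\theta-\gamma)+o(1).
\end{gather*}
Apply Proposition~\ref{prop:ext}. In (R1) and (R2), let $\gamma\to0$ afterwards.

\emph{Case 3: $\Lambda\to\infty$ or, in (R4), the limit is $-\infty$.} In (R1)--(R3) we have $\p(Y+Y'>0)\le2e^{-T(0)}\le2e^{-c\Lambda}$, so the stated values tend to zero. Fix $\lambda>0$ and increase $n$ until $\Lambda\in[\lambda,\lambda e^{\cI}]$. By monotonicity and Case 2, $\limsup\pi^\star\le2e^{-c\lambda}$. In (R4), increasing $n$ to $\lceil n^\star-\lambda\sqrt{n^\star}\rceil$ gives $\limsup\pi^\star\le\Phi(-\lambda)$. Let $\lambda\to\infty$ and use \eqref{eq:order}.
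\end{proof}

For example, take $(\alpha,\beta)=(0,1)$. Then $n^\star=4p\log p$, and $\Lambda\to1$ when $n=4p\log p-2p\log(4\pi\log p)+o(p)$. At this sample size the optimal success probability tends to $K_1(1)\approx0.60$, while that of the SDP tends to $e^{-\sqrt e}\approx0.19$.

\begin{corollary}\label{cor:main}
Fix any real $\alpha<\beta$. Then $\pi^\star\to1$ if and only if $\psdp\to1$, and this happens if and only if
\[
n\cI-\log p+\tfrac12\log\log p\to+\infty\quad\text{in (R1)--(R3)},\qquad
\frac{n\cI-\log p}{\sqrt{\log p}}\to+\infty\quad\text{in (R4)}.
\]
If the same quantity tends to $-\infty$, then $\pi^\star\to0$. The threshold $n^\star$ has the form \eqref{eq:conj} with
\[
C^\star=8\quad\text{in (R1) and (R2)},\qquad
C^\star=\frac{8bx^2}{\log(1/s)}\quad\text{in (R3) and (R4)}.
\]
The second expression has range $(4,8)$. In particular, no single constant is valid for all parameters.
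\end{corollary}
\begin{proof}
The criteria follow from Theorem~\ref{thm:main}. By \eqref{eq:cov} and the symmetry between the blocks,
\[
\Delta-\Omega=2\,\E U^2-\frac{1-\E[M^2+U^2]}{m-1}=2\,\E U^2-\frac{2s+o(1)}p .
\]
By Proposition~\ref{prop:conc}, this is equivalent to $4\cI/b$ in (R1) and (R2), to $2x^2$ in (R3), and to $x^2$ in (R4). This gives $C^\star=\lim2b(\Delta-\Omega)/\cI$. In the polarized phase,
\[
bx^2=x\operatorname{artanh}x=\sum_{k\ge1}\frac{x^{2k}}{2k-1},\qquad \log(1/s)=\sum_{k\ge1}\frac{x^{2k}}k .
\]
The ratio of these series lies strictly between $1/2$ and $1$. It tends to $1$ as $x\to0$ and to $1/2$ as $x\to1$.
\end{proof}

\section{Conclusion and open problems}

For fixed parameters, exact recovery in the Ising blockmodel behaves as follows.
\begin{enumerate}
\item The threshold is $n^\star=\log p/\cI$. The critical window has width of order $p$, $\sqrt p$, $1$ and $\sqrt{\log p}$ in (R1), (R2), (R3) and (R4), respectively.
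\item The relaxation \eqref{eq:SDP} succeeds whp whenever any estimator does. After one sorting step it has the optimal success probability, up to $o(1)$, at every sample size.
\item Formula \eqref{eq:conj} holds with $C^\star=8$ exactly when the model is not polarized.
\end{enumerate}

The restriction $\alpha<\beta$ can also be removed. Nothing can be recovered when $\alpha=\beta$. When $\alpha>\beta$, we have $b<0$, and we define $\cI$ by the formula of (R1).

\begin{proposition}
If $\alpha>\beta$, the conclusions of Theorem~\ref{thm:main} for (R1) hold, provided that $\hat\Gamma$ is replaced by $-\hat\Gamma-\one\one^\top/p$ in \eqref{eq:SDP} and in the sorted estimator.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:ground}, Proposition~\ref{prop:conc}, the values \eqref{eq:values} and the bounds on $Q$, $z$ and $E$ do not use the sign of $b$. Since now $\nu/\E Q\to1-bs>1$, it is $-\mu$ that is positive and of order $J$. The new Laplacian is $L'=-L+np^{-2}vv^\top$. On balanced partitions $v^\top y=0$, so the log-likelihood is $-\frac{|b|}2y^\top L'y$ up to a constant.

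The matrix $L'$ has the form \eqref{eq:L} with $(\mu,z,D,E)$ replaced by $(-\mu,-z,-D,-E)$, and with $n/p-\nu\in[0,n/p]$ as the coefficient of $vv^\top/p$. We used only that this coefficient lies in $[0,n/p]$. The scores $-d_i$ satisfy \eqref{eq:tail} with $|b|$ in place of $b$. All proofs therefore apply with $T(y)=\Lambda e^{|b|y}/2$ and $\theta=\lim s\nu/|\mu|=(1-bs)/|b|$, which give the same formulas.
\end{proof}

Several questions remain. Our error terms are not uniform in $(\alpha,\beta)$, and parameters that approach a phase boundary as $p$ grows may give intermediate shapes for the transition. We have not treated unequal blocks or more than two blocks. Nor have we addressed the questions of \citet{BRS} on partial recovery and on the spectral method.

\appendix
\section{Inequalities}\label{app}

\subsection{Negative association}

We use the following facts from \citet{JP}. The coordinates of a uniformly permuted fixed vector are negatively associated, and so is a union of independent negatively associated families. If $f_1,\dots,f_k$ are nonnegative functions of disjoint subsets of such a family, all nondecreasing or all nonincreasing, then $\E\prod_if_i\le\prod_i\E f_i$.

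\subsection{Tail and moment bounds}

The first lemma is a special case of Theorem~1 of \citet{Fel}.

\begin{lemma}\label{lem:feller}
Let $Z$ be a sum of independent centered variables, each bounded by $\eta$ in absolute value, with $\Var Z=1$. If $r\ge1$ and $\eta r^3\to0$, then $\p(Z\le-r)/\Phi(-r)\to1$, uniformly over all such sums.
\end{lemma}

The second follows from Theorem~5.39 and Remark~5.40 of \citet{Ver}.

\begin{lemma}\label{lem:versh}
Let $w_1,\dots,w_n$ be i.i.d.\ vectors in $\R^p$ with $\E e^{y^\top w_1}\le e^{|y|^2}$ for all $y$. There are absolute constants $c,C$ such that, with probability at least $1-2e^{-cp}$,
\[
\Big\|\sum_t\big(w_tw_t^\top-\E\,w_tw_t^\top\big)\Big\|\le C(\sqrt{np}+p).
\]
\end{lemma}

The last is the square function inequality of \citet{Bur} combined with Minkowski's inequality.

\begin{lemma}\label{lem:burk}
For $q\ge2$ and martingale differences $\xi_t$, we have $\|\sum_t\xi_t\|_{L^q}^2\le C_q\sum_t\|\xi_t\|_{L^q}^2$, where $C_q$ depends only on $q$.
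\end{lemma}

\end{document}
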